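\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{restate}[2]
{\par\addvspace{0.4\baselineskip}\noindent\textbf{#1~\ref{#2}.}\ \itshape}
{\par\addvspace{0.4\baselineskip}}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
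\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Corep}{\mathrm{Corep}}
\newcommand{\VVec}{\mathrm{Vec}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Finiteness of Frobenius subalgebra posets in tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Watatani's finiteness theorem for intermediate subfactors to every tensor category over $\CC$: a Frobenius algebra that is irreducible, meaning simple as a right module over itself, has finitely many Frobenius subalgebras. No positivity, pivotality, separability or coherence is assumed. In particular, the whole Frobenius subalgebra poset of a connected Frobenius algebra in a semisimple tensor category over $\CC$ is finite. For an arbitrary Frobenius algebra, we prove finiteness up to isomorphism. We also show that connectedness alone implies neither finiteness nor the lattice property, even in a finite symmetric tensor category. These results answer three questions of Ghosh and Palcoux. As an application, a finite-dimensional Hopf algebra in characteristic zero has finitely many two-sided group-like projections, which answers a question of Chirvasitu, Kasprzak and Szulim.
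\end{abstract}

\maketitle

\section{Introduction}

Watatani \cite{Wat96} proved that an irreducible subfactor $N\subset M$ of finite index has only finitely many intermediate subfactors. The bimodule ${}_NM_N$ is a Frobenius algebra in a tensor category, and the intermediate subfactors give Frobenius subalgebras of it. It is therefore natural to ask which part of the theorem is purely categorical.

Ghosh and Palcoux \cite{GP} studied this problem for a \emph{connected} Frobenius algebra $X$, that is, one with $\dim\Hom(\one,X)=1$. They adapt the angle between intermediate subfactors from \cite{BDLR19}. Their main result \cite[Theorem 9.6]{GP} assumes that $X$ is weakly positive for a quasi-pivotal structure compatible with its multiplication, and concludes that every \emph{coherent} sublattice of the Frobenius subalgebra poset is finite. Coherence is a nondegeneracy condition on pairwise sums and intersections. They ask the following.

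\begin{question}[{\cite[Question 9.20]{GP}}]\label{q:general}
For a connected Frobenius algebra in a tensor category over $\CC$, must the Frobenius subalgebra poset be finite, and must it be a lattice?
\end{question}

\begin{question}[{\cite[Question 9.21]{GP}}]\label{q:semisimple}
If the tensor category is semisimple, must the coherent sublattices be finite?
\end{question}

The strongest finiteness result we know of is due to Azzouz, Ghosh and Palcoux \cite{AGP26}. They show that a connected Frobenius algebra $X$ has at most $2^{d-1}$ \emph{separable} Frobenius subalgebras, where $d=\dim\End(X)$. Their proof works in every characteristic and rests on the vanishing of Hochschild cohomology for separable algebras. It does not cover nonseparable algebras, and these occur even in semisimple tensor categories over $\CC$ (Example~\ref{ex:osp}).

Irreducibility of a subfactor can be expressed in two ways: the relative commutant $N'\cap M$ is trivial, or the $N$-$M$-bimodule $L^2(M)$ is simple. The first translates into connectedness. The second translates into the simplicity of $X$ as a right $X$-module, and we call such an algebra \emph{irreducible}. The two translations agree for Frobenius algebras in a semisimple tensor category, but not in general. Our main theorem shows that, with the second one, Watatani's finiteness needs no further assumption.

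\begin{restate}{Theorem}{thm:main}
Let $\mC$ be a $\CC$-linear abelian monoidal category with biexact tensor product (for instance, a rigid one). Let $X$ be a connected Frobenius algebra in $\mC$ with $d=\dim\End_\mC(X)$ finite. If $X$ is irreducible or separable, then its Frobenius subalgebra poset is finite, with at most $2^{d-1}$ elements.
\end{restate}

The irreducible case is the substance of the theorem. The separable case reduces to \cite{AGP26} once we know that separability passes to Frobenius subalgebras (Proposition~\ref{prop:descent}), and it contains \cite[Theorem 9.6]{GP}. The irreducible case answers Question~\ref{q:semisimple} in a stronger form, and hence also \cite[Question 9.22]{GP}.

\begin{restate}{Corollary}{cor:semisimple}
The Frobenius subalgebra poset of a connected Frobenius algebra in a semisimple tensor category over $\CC$ is finite.
\end{restate}

The proof has two steps. The first one needs no connectedness at all.

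\begin{restate}{Theorem}{thm:iso}
Let $X$ be a Frobenius algebra in a $\CC$-linear monoidal category, with $d=\dim\End(X)$ finite. Then its Frobenius subalgebras fall into at most $2^{d-1}$ isomorphism classes of Frobenius algebras.
\end{restate}

As in \cite{GP25,AGP26}, we view the Frobenius subalgebras as the points of an affine variety cut out by the exchange relations. Counting its components by B\'ezout's inequality is an idea of \cite{AGP26}. We show that parallel transport along a path in this variety is multiplicative. This is a categorical version of a theorem of Andruchow and Larotonda \cite{AL10} on smooth paths of conditional expectations in von Neumann algebras. Thus, along each component, only the embedding of one fixed algebra $B$ varies. The second step shows that when $X$ is irreducible, the affine variety of algebra morphisms $B\to X$ is bounded, hence finite.

The hypothesis ``irreducible or separable'' cannot be removed: both parts of Question~\ref{q:general} have a negative answer.

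\begin{restate}{Corollary}{cor:counter}
There is a finite symmetric tensor category over $\CC$ containing a connected Frobenius algebra whose Frobenius subalgebra poset is an infinite coherent lattice, and another one whose Frobenius subalgebra poset is not a lattice.
\end{restate}

Irreducibility cannot be weakened to connectedness together with two-sided simplicity either (Theorem~\ref{thm:simple}). The finite poset in Theorem~\ref{thm:main} need not be a lattice (Example~\ref{ex:deligne}). Theorems~\ref{thm:iso} and~\ref{thm:main} both fail in positive characteristic (Example~\ref{ex:charp}).

Every finite-dimensional Hopf algebra is irreducible in its category of comodules. This gives the following answer to \cite[\S 5, Question (3)]{CKS18}.

\begin{restate}{Theorem}{thm:grouplike}
A Hopf algebra of finite dimension $n$ over a field of characteristic zero has at most $2^{n-1}$ two-sided group-like projections.
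\end{restate}

In \S\ref{sec:sub}, we describe Frobenius subalgebras by conditional expectations, and in \S\ref{sec:transport} we study their parallel transport. In \S\ref{sec:irr} and \S\ref{sec:sep}, we treat algebra morphisms into irreducible and separable algebras. The main theorem is proved in \S\ref{sec:wat} and applied to Hopf algebras in \S\ref{sec:hopf}. The counterexamples are in \S\ref{sec:counter}.

\tableofcontents

\section{Frobenius subalgebras}\label{sec:sub}

\subsection{Basic material}
We refer to \cite{EGNO15} for monoidal and tensor categories. Throughout, $\mC$ is a strict linear monoidal category, over $\CC$ unless stated otherwise. We may assume that idempotents split, since the idempotent completion contains $\mC$ as a full subcategory. Composition is written by juxtaposition. Algebras $(X,m,e)$ are nonzero and unital, and $\Alg(B,X)$ is the set of unital algebra morphisms $B\to X$.

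A Frobenius algebra $(X,m,e,\delta,\epsilon)$ is selfdual, with evaluation $\ev=\epsilon m$ and coevaluation $\kappa=\delta e$, and
\begin{equation}\label{eq:delta}
\delta=(m\otimes\id)(\id\otimes\kappa)=(\id\otimes m)(\kappa\otimes\id).
\end{equation}
Conversely, let $X$ be an algebra with a morphism $\epsilon:X\to\one$ such that $\epsilon m$ is the evaluation of a duality. Then $X$ has a unique Frobenius structure with counit $\epsilon$ \cite{FS08}. Structure morphisms without a subscript are those of $X$. Duals are taken with respect to these selfdualities, so the dual of a morphism $f:B\to X$ between Frobenius algebras is defined by $\ev_B(f^*\otimes\id)=\ev(\id\otimes f)$.

\begin{definition}[{\cite[Definition 3.6]{GP}}]\label{def:sub}
A \emph{Frobenius subalgebra} of $X$ is a Frobenius algebra $B$ with a morphism $i\in\Alg(B,X)$ such that $i^{**}=i$ and $i^*i=\id_B$.
\end{definition}

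Two Frobenius subalgebras are equivalent exactly when they have the same idempotent $ii^*$ \cite[Proposition 3.15]{GP}. The \emph{Frobenius subalgebra poset} $\mF(X)$ is the set of these idempotents, where $b\le c$ means $bc=b=cb$.

\subsection{Conditional expectations}

\begin{definition}\label{def:ce}
A \emph{conditional expectation} on an algebra $X$ is a morphism $b\in\End(X)$ such that $be=e$ and
\begin{equation}\label{eq:exchange}
bm(b\otimes\id)=m(b\otimes b)=bm(\id\otimes b).
\end{equation}
We write $\mE(X)$ for the set of conditional expectations.
\end{definition}

Composing \eqref{eq:exchange} with $\id\otimes e$ gives $b^2=b$, and then $bm(b\otimes b)=m(b\otimes b)$. Write $b=ip$ with $pi=\id_B$. The \emph{image} $B$ is an algebra with multiplication $pm(i\otimes i)$ and unit $pe$, and $i\in\Alg(B,X)$. Two idempotents $b$ and $c$ have the same image, as a subobject of $X$, if and only if $bc=c$ and $cb=b$.

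The next lemma is the characterization by exchange relations of \cite[Theorem 3.26]{GP} and \cite[Theorem 4.1]{GP25}, in the form that we need.

\begin{lemma}\label{lem:exchange}
For a Frobenius algebra $X$, we have $\mF(X)=\{b\in\mE(X)\mid\epsilon b=\epsilon\}$. An element $b=ip$ of $\mF(X)$ is selfdual and is determined by its image $B$. Moreover, $\epsilon_B=\epsilon i$ and $\kappa_B=(p\otimes p)\kappa$.
\end{lemma}

\begin{proof}
Let $(B,i)$ be a Frobenius subalgebra, and put $p=i^*$ and $b=ip$. The equalities $i^*=p$ and $p^*=i$ read
\begin{equation}\label{eq:adjoint}
\ev_B(p\otimes\id)=\ev(\id\otimes i),\qquad \ev_B(\id\otimes p)=\ev(i\otimes\id).
\end{equation}
By the first one and associativity,
\[
\ev_B\bigl(pm(\id\otimes i)\otimes\id\bigr)=\ev(\id\otimes im_B)=\ev_B(p\otimes m_B)=\ev_B\bigl(m_B(p\otimes\id)\otimes\id\bigr).
\]
Hence $pm(\id\otimes i)=m_B(p\otimes\id)$. The second one similarly gives $pm(i\otimes\id)=m_B(\id\otimes p)$, and \eqref{eq:exchange} follows. We also have $be=ipie_B=e$ and $b^*=b$, so $\epsilon b=\ev(e\otimes b)=\ev(be\otimes\id)=\epsilon$. Note that $\ev_B=\ev(i\otimes i)$ by \eqref{eq:adjoint}, so $\epsilon_B=\epsilon i$.

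Conversely, let $b=ip\in\mE(X)$ satisfy $\epsilon b=\epsilon$. Applying $\epsilon$ to \eqref{eq:exchange} gives $\ev(b\otimes\id)=\ev(\id\otimes b)$, that is, $b^*=b$. It follows that $\ev(i\otimes i)=\epsilon i m_B$ and $(p\otimes p)\kappa$ satisfy the zigzag relations, and that \eqref{eq:adjoint} holds. So $B$, with counit $\epsilon i$, is a Frobenius subalgebra whose idempotent is $b$.

Finally, suppose that $b,c\in\mF(X)$ have the same image. Dualizing $bc=c$ gives $cb=c$, while $cb=b$. So $b=c$.
\end{proof}

\begin{remark}\label{rk:concrete}
Suppose that $\mC$ is a tensor category with a fiber functor. Let $B\subseteq X$ be a subalgebra on which the form $\epsilon(xy)$ is nondegenerate, and whose left and right orthogonals coincide. This common orthogonal is a subobject, a $B$-$B$-subbimodule and a complement of $B$, and it lies in $\ker\epsilon$. The projection onto $B$ along it therefore belongs to $\mF(X)$.
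\end{remark}

\section{Parallel transport}\label{sec:transport}

In this section, $X$ is an algebra such that $E=\End(X)$ has finite dimension $d$. Other morphism spaces may be infinite-dimensional. However, every path below lies in a finite-dimensional subspace $W$ of some $\Hom(Y,X)$, and the span of $EW$ is finite-dimensional and $E$-stable. So uniqueness of solutions holds for the differential equations $\dot w=aw$ with $a:[0,1]\to E$ continuous.

The following proposition adapts \cite[\S 4]{AL10}. The transport equation goes back to Kato \cite{Kat50}.

\begin{proposition}\label{prop:transport}
Let $(b_t)_{t\in[0,1]}$ be a smooth path in $E$ consisting of conditional expectations, and let $i_0:B_0\to X$ be the image of $b_0$. There is an invertible $u\in E$ such that $ub_0=b_1u$ and $ui_0\in\Alg(B_0,X)$. If $X$ is Frobenius and the path lies in $\mF(X)$, then also $\epsilon u=\epsilon$.
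\end{proposition}

\begin{proof}
We omit the parameter $t$. Differentiating $b^2=b$ gives $\dot b=\dot bb+b\dot b$, so $b\dot bb=0$. Put $a=\dot bb-b\dot b$. Then
\[
ab=\dot bb,\qquad ab-ba=\dot b.
\]
Let $u$ solve $\dot u=au$ with $u_0=\id$. It is invertible, its inverse being the solution of $\dot v=-va$ with $v_0=\id$. The derivative of $bu$ is $(\dot b+ba)u=a(bu)$. Thus $bu$ and $ub_0$ solve the same equation with the same initial value, and $bu=ub_0$.

From $be=e$ we get $\dot be=0$ and $ae=0$, hence $ue=e$. Likewise, if $\epsilon b=\epsilon$ for all $t$, then $\epsilon a=0$ and $\epsilon u=\epsilon$.

It remains to show that $f=ui_0$ is multiplicative. We have $bf=f$, so
\[
\dot f=abf=\dot bf\qquad\text{and}\qquad b\dot f=b\dot bbf=0.
\]
Let $g=m(f\otimes f)$. By \eqref{eq:exchange}, we have $bg=g$ and
\[
b\dot g=bm(\dot f\otimes bf)+bm(bf\otimes\dot f)=m(b\dot f\otimes f)+m(f\otimes b\dot f)=0.
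\]
Differentiating $g=bg$ now gives $\dot g=\dot bg$. The path $fm_{B_0}$ solves the same equation, and it agrees with $g$ at $t=0$ because $i_0$ is multiplicative. Hence $m(f\otimes f)=fm_{B_0}$ for all $t$. The value of $u$ at $t=1$ has the required properties.
\end{proof}

We use two standard facts on complex algebraic sets.
\begin{enumerate}
\item[(A)] A subset of $\CC^n$ defined by polynomials of degree at most $2$ has at most $2^n$ irreducible components. This is B\'ezout's inequality; see \cite{Hei83} or \cite[\S 4]{AGP26}.
\item[(B)] Two points of an irreducible algebraic subset $Z\subseteq\CC^n$ are joined by a smooth path contained in $Z$. Indeed, two distinct points lie on an irreducible curve in $Z$ \cite[\S 6]{Mum70}, and the normalization of this curve is a connected Riemann surface.
\end{enumerate}
The equation $be=e$ defines an affine subspace of $E$ of dimension at most $d-1$. Inside it, $\mE(X)$ is defined by equations of degree at most $2$. By Lemma~\ref{lem:exchange}, so is $\mF(X)$ when $X$ is Frobenius. Thus each of these sets has at most $2^{d-1}$ irreducible components.

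\begin{theorem}\label{thm:iso}
Let $X$ be a Frobenius algebra in a $\CC$-linear monoidal category, with $d=\dim\End(X)$ finite. Then its Frobenius subalgebras fall into at most $2^{d-1}$ isomorphism classes of Frobenius algebras.
\end{theorem}

\begin{proof}
Let $b_0=i_0p_0$ and $b_1=i_1p_1$ lie in the same irreducible component of $\mF(X)$. By (B), Proposition~\ref{prop:transport} applies. The morphism $\theta=p_1ui_0:B_0\to B_1$ has inverse $p_0u^{-1}i_1$, and $i_1\theta=ui_0$. So $\theta$ is an algebra isomorphism. It preserves the counit, because $\epsilon i_1\theta=\epsilon ui_0=\epsilon i_0$. Hence it is an isomorphism of Frobenius algebras.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $Z$ be an algebraic subset of $\mE(X)$. Suppose that $\Alg(B,X)$ is finite whenever $B$ is the image of an element of $Z$. Then only finitely many subobjects of $X$ are images of elements of $Z$.
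\end{proposition}

\begin{proof}
We may assume that $Z$ is irreducible. Fix $b_0\in Z$, with image $i_0:B_0\to X$. By (B) and Proposition~\ref{prop:transport}, every $b\in Z$ has the form $ub_0u^{-1}$ with $ui_0\in\Alg(B_0,X)$. The image of $b$ is the subobject represented by $ui_0$, which ranges over a finite set.
\end{proof}

\section{Irreducibility}\label{sec:irr}

In this section and the next, $\mC$ is abelian and its tensor product is biexact. Biexactness is automatic in the rigid case \cite[Proposition 4.2.1]{EGNO15}.

\begin{definition}\label{def:irr}
An algebra $X$ in $\mC$ is \emph{irreducible} if it is simple as a right $X$-module, that is, if its only right ideals are $0$ and $X$.
\end{definition}

Such algebras are also called division algebras. The endomorphism algebra of the right module $X$ is isomorphic to $\Hom(\one,X)$. So, by Schur's lemma, an irreducible algebra with $\End(X)$ finite-dimensional is connected. Here is a partial converse.

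\begin{lemma}\label{lem:ssirr}
Let $X$ be a connected Frobenius algebra in a tensor category. If $X$ is semisimple as an object, then it is irreducible.
\end{lemma}

\begin{proof}
Let $j:I\to X$ be a nonzero right ideal. If $\epsilon j=0$, then $\ev(j\otimes\id)=0$, so $j=0$ by the zigzag relation. Hence $\epsilon j:I\to\one$ is nonzero. Since $\one$ is simple and $I$ is semisimple, there is a nonzero morphism $\one\to I$. By connectedness, $e$ factors through $I$. Thus $I=X$.
\end{proof}

\begin{lemma}\label{lem:reduced}
Let $X$ be an irreducible algebra and let $g:Y\to X$ be a morphism. If $m(g\otimes g)=0$, then $g=0$.
\end{lemma}

\begin{proof}
Suppose that $g\ne0$. The morphism of right modules $h=m(g\otimes\id):Y\otimes X\to X$ is nonzero, because $h(\id\otimes e)=g$. So it is an epimorphism. Then $h(\id_Y\otimes h)=m\bigl(m(g\otimes g)\otimes\id\bigr)$ is also an epimorphism, and $m(g\otimes g)\neq0$.
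\end{proof}

\begin{proposition}\label{prop:bounded}
Let $X$ be an irreducible algebra, and let $B$ be an algebra such that $\Hom(B,X)$ is finite-dimensional. Then $\Alg(B,X)$ is finite.
\end{proposition}

\begin{proof}
The set $\Alg(B,X)$ is an algebraic subset of $\Hom(B,X)$, on which we fix a norm. Suppose that it contains a sequence $(f_n)$ with $\|f_n\|\to\infty$. After passing to a subsequence, $g_n=f_n/\|f_n\|$ converges to some $g$ of norm one. Then
\[
m(g\otimes g)=\lim_{n\to\infty} m(g_n\otimes g_n)=\lim_{n\to\infty}\frac{g_nm_B}{\|f_n\|}=0,
\]
the limits being taken in a finite-dimensional subspace of $\Hom(B\otimes B,X)$. This contradicts Lemma~\ref{lem:reduced}. So $\Alg(B,X)$ is bounded, and a bounded complex affine algebraic set is finite.
\end{proof}

\begin{theorem}\label{thm:irr}
Let $X$ be an irreducible algebra, not necessarily Frobenius, with $\End(X)$ finite-dimensional. Then only finitely many subalgebras of $X$ are images of conditional expectations.
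\end{theorem}

\begin{proof}
Such an image $B$ is a direct summand of $X$, so $\Hom(B,X)$ is finite-dimensional. Apply Propositions~\ref{prop:bounded} and~\ref{prop:criterion}.
\end{proof}

\section{Separability}\label{sec:sep}

Let $X$ be a connected Frobenius algebra. Define $\lambda_X\in\CC$ by $m\kappa=\lambda_Xe$. Then $m\delta=\lambda_X\id$ by \eqref{eq:delta}, and $X$ is called \emph{separable} if $\lambda_X\ne0$. Every Frobenius subalgebra $B$ is connected, so $\lambda_B$ is also defined. The following lemma is a special case of \cite[Theorem 1.1]{AGP26}; we include a short proof.

\begin{lemma}\label{lem:sep}
Let $B$ be a separable Frobenius subalgebra of a connected Frobenius algebra $X$, with $\End(X)$ finite-dimensional. Then $\Alg(B,X)$ is finite.
\end{lemma}

\begin{proof}
Define a bilinear form on $\Hom(B,X)$ by $m(f\otimes g)\kappa_B=\langle f,g\rangle e$. Let $f,g\in\Alg(B,X)$. Applying $m(f\otimes g)$ to the two expressions \eqref{eq:delta} for $\delta_B$ gives $\langle f,g\rangle f=\langle f,g\rangle g$. So $\langle f,g\rangle=0$ if $f\ne g$, while $\langle f,f\rangle=\lambda_B\neq0$. Hence $\Alg(B,X)$ is linearly independent.
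\end{proof}

\begin{proposition}\label{prop:descent}
Every Frobenius subalgebra $B$ of a connected separable Frobenius algebra $X$ is separable.
\end{proposition}

\begin{proof}
Let $b=ip$ be the idempotent of $B$, and put $\kappa_b=(i\otimes i)\kappa_B$. By Lemma~\ref{lem:exchange},
\[
\kappa_b=(b\otimes\id)\kappa=(\id\otimes b)\kappa,\qquad m\kappa_b=\lambda_Be.
\]
Consider the $X$-$X$-bimodule $L=X\otimes X$ and its endomorphism $T=(m\otimes m)(\id\otimes\kappa_b\otimes\id)$. Under the identification $L\otimes_XL\simeq X^{\otimes3}$, the morphisms $T\otimes_X\id_L$ and $\id_L\otimes_XT$ become $T_1=T\otimes\id_X$ and $T_2=\id_X\otimes T$.

For a right module $(M,r)$ and a left module $(N,l)$, the morphism $\lambda_X^{-1}(r\otimes l)(\id\otimes\kappa\otimes\id)$ induces a natural section of $M\otimes N\to M\otimes_XN$. Hence $\otimes_X$ is biexact. With $I=\im T$, it follows that
\begin{equation}\label{eq:inter}
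\im T_1\cap\im T_2=(I\otimes_XL)\cap(L\otimes_XI)=I\otimes_XI=\im(T_1T_2).
\end{equation}

By \eqref{eq:delta}, we have $T(\id\otimes e)=(\id\otimes b)\delta$ and $T(e\otimes\id)=(b\otimes\id)\delta$. So, by coassociativity,
\[
w:=(\id\otimes b\otimes\id)(\delta\otimes\id)\kappa=T_1(\id\otimes e\otimes\id)\kappa=T_2(\id\otimes e\otimes\id)\kappa.
\]
By \eqref{eq:inter}, $w$ factors through $\im(T_1T_2)$. Let $\varphi=m(\id\otimes\epsilon\otimes\id):X^{\otimes3}\to X$. Since $\epsilon b=\epsilon$, we have $\varphi w=m\kappa=\lambda_Xe\neq0$. Therefore $\varphi T_1T_2\ne0$.

On the other hand, the zigzag relation gives $(\id\otimes\epsilon)T=m(\id\otimes b)$, so $\varphi T_1=m\bigl(\id\otimes m(b\otimes\id)\bigr)$. By \eqref{eq:exchange},
\[
m(b\otimes\id)T=m(m\otimes m)(b\otimes\kappa_b\otimes\id)=\lambda_B\,m(b\otimes\id).
\]
Thus $\varphi T_1T_2=\lambda_B\,\varphi T_1$, and $\lambda_B\ne0$.
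\end{proof}

\section{Watatani's finiteness theorem}\label{sec:wat}

\begin{theorem}\label{thm:main}
Let $\mC$ be a $\CC$-linear abelian monoidal category with biexact tensor product (for instance, a rigid one). Let $X$ be a connected Frobenius algebra in $\mC$ with $d=\dim\End_\mC(X)$ finite. If $X$ is irreducible or separable, then its Frobenius subalgebra poset is finite, with at most $2^{d-1}$ elements.
\end{theorem}

\begin{proof}
The elements of $\mF(X)$ have only finitely many images. If $X$ is irreducible, this is Theorem~\ref{thm:irr}. If $X$ is separable, it follows from Proposition~\ref{prop:descent}, Lemma~\ref{lem:sep}, and Proposition~\ref{prop:criterion} with $Z=\mF(X)$. By Lemma~\ref{lem:exchange}, $\mF(X)$ is then finite. So its points are its irreducible components, of which there are at most $2^{d-1}$.
\end{proof}

\begin{corollary}\label{cor:semisimple}
The Frobenius subalgebra poset of a connected Frobenius algebra in a semisimple tensor category over $\CC$ is finite.
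\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:ssirr} and Theorem~\ref{thm:main}. In fact, it suffices that the algebra be semisimple as an object.
\end{proof}

The algebras in Corollary~\ref{cor:semisimple} need not be separable, as the following classical example shows.

\begin{example}\label{ex:osp}
Let $X$ be the exterior algebra on two odd generators $\xi,\eta$. The odd derivations $(1+\xi\eta)\partial_\xi$ and $(1+\xi\eta)\partial_\eta$ generate the Lie superalgebra $\mathfrak{osp}(1|2)$, whose finite-dimensional representations form a semisimple tensor category \cite{DH76}. The invariants of $X$ are the scalars. The even functional with $\epsilon(1)=1$ and $\epsilon(\xi\eta)=-1$ is invariant and nondegenerate. So $X$ is a connected Frobenius algebra in this category. The scalar $\lambda_X=\epsilon m\kappa$ is the superdimension of $X$, which is zero.
\end{example}

\begin{corollary}\label{cor:GP}
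Under the hypotheses of \cite[Theorem 9.6]{GP}, the whole Frobenius subalgebra poset is finite.
\end{corollary}

\begin{proof}
The category is abelian and rigid, $X$ is connected, and $\End(X)$ is finite-dimensional. Weak positivity gives $\epsilon m\kappa>0$ by \cite[Remark 8.1]{GP}, so $X$ is separable.
\end{proof}

\begin{corollary}\label{cor:comm}
A simple commutative Frobenius algebra in a braided tensor category over $\CC$ has finitely many Frobenius subalgebras.
\end{corollary}

\begin{proof}
Its right ideals are two-sided, so it is irreducible.
\end{proof}

The next algebra is not weakly positive when the category is nonsemisimple \cite[\S 12.1]{GP}.

\begin{corollary}\label{cor:canon}
Let $\mathcal{D}$ be a unimodular finite tensor category over $\CC$. The canonical Frobenius algebra $X=\underline{\Hom}(\one,\one)$ in $\mathcal{D}\boxtimes\mathcal{D}^{\mathrm{op}}$ has finitely many Frobenius subalgebras.
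\end{corollary}

\begin{proof}
The category of right $X$-modules is equivalent to $\mathcal{D}$, with $X$ corresponding to the simple object $\one$ \cite[\S\S 7.18, 7.20]{EGNO15}. So $X$ is irreducible.
\end{proof}

\section{Hopf algebras}\label{sec:hopf}

Let $H$ be a finite-dimensional Hopf algebra, and let $\Corep(H)$ be the tensor category of its finite-dimensional left comodules. Then $H$ is a connected Frobenius algebra in $\Corep(H)$, whose counit is a nonzero left integral; see \cite{LS69} and \cite[\S 11]{GP}. Its right modules are Hopf modules. By the fundamental theorem of Hopf modules \cite{LS69}, their dimensions are multiples of $\dim H$, so $H$ is irreducible. The endomorphisms of the comodule $H$ are the maps
\[
b_P(h)=h_{(1)}P(h_{(2)}),\qquad P\in H^*,
\]
and $P\mapsto b_P$ is an algebra isomorphism. Theorems~\ref{thm:irr} and~\ref{thm:main} give the following.

\begin{corollary}\label{cor:hopf}
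Let $H$ be a finite-dimensional Hopf algebra over $\CC$. Only finitely many left coideal subalgebras of $H$ are images of colinear conditional expectations. Moreover, $H$ has at most $2^{\dim H-1}$ Frobenius subalgebras in $\Corep(H)$.
\end{corollary}

For semisimple $H$, the set of all coideal subalgebras is finite \cite{EW14,Skr17}, and the bound is in \cite{AGP26}. In general, even the coideal subalgebras on which the integral is nondegenerate may be infinite in number.

\begin{remark}\label{rk:nichols}
Let $H$ be Nichols' Hopf algebra of dimension $8$. It is generated by pairwise anticommuting elements $g,x_1,x_2$, with $g^2=1$, $x_j^2=0$, $\Delta(g)=g\otimes g$ and $\Delta(x_j)=g\otimes x_j+x_j\otimes1$. The left integral is the coefficient of $x_1x_2$. For $t\in\CC$ and $z=x_1+tg$, the span of $1,z,x_2,zx_2$ is a left coideal subalgebra on which the integral is nondegenerate, and these subalgebras are pairwise distinct. So nondegeneracy alone does not imply the condition $i^{**}=i$ of Definition~\ref{def:sub}, and that condition is needed in Theorem~\ref{thm:main}.
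\end{remark}

A \emph{two-sided group-like projection} \cite{CKS18} in a Hopf algebra $A$ is a nonzero idempotent $P$ such that
\begin{equation}\label{eq:glp}
\Delta(P)(1\otimes P)=P\otimes P=\Delta(P)(P\otimes1),
\end{equation}
and likewise with the products reversed.

\begin{theorem}\label{thm:grouplike}
A Hopf algebra of finite dimension $n$ over a field of characteristic zero has at most $2^{n-1}$ two-sided group-like projections.
\end{theorem}

\begin{proof}
The Hopf algebra $A$ and any finite set of its elements are defined over a finitely generated subfield, which embeds in $\CC$. So we may work over $\CC$.

Let $P$ be a nonzero idempotent satisfying \eqref{eq:glp}. Applying $\varepsilon\otimes\id$ to the first equality gives $P=\varepsilon(P)P$, so $\varepsilon(P)=1$. Applying $S\otimes\id$ to \eqref{eq:glp} and multiplying the two legs gives $P=S(P)P=S(P)$.

Let $H=A^*$. Then $b_P(1)=1$, and for $x,y\in H$,
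\[
b_P\bigl(b_P(x)y\bigr)=x_{(1)}y_{(1)}\bigl\langle\Delta(P)(P\otimes1),\,x_{(2)}\otimes y_{(2)}\bigr\rangle=b_P(x)b_P(y).
\]
Similarly, $b_P(xb_P(y))=b_P(x)b_P(y)$. So $b_P$ is a colinear conditional expectation. If $P$ and $Q$ are two such projections with $\im b_P=\im b_Q$, then $PQ=Q$ and $QP=P$. Applying $S$ to the first equality gives $QP=Q$, so $P=Q$.

By Corollary~\ref{cor:hopf}, the set of these projections is therefore finite. It is defined by quadratic equations in the hyperplane $\varepsilon(P)=1$, so the bound follows from fact (A) of \S\ref{sec:transport}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

Let $\mS_n$ be the category of finite-dimensional $\ZZ/4$-graded complex vector spaces equipped with operators $\partial_1,\dots,\partial_n$ of degree $1$ such that $\partial_j\partial_k+\partial_k\partial_j=0$ for all $j,k$. Morphisms preserve the degree and commute with the $\partial_j$. On a tensor product,
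\[
\partial_j(x\otimes y)=\partial_jx\otimes y+(-1)^{|x|}x\otimes\partial_jy.
\]
With the Koszul sign rule, $\mS_n$ is a finite symmetric tensor category: it is the representation category of a Hopf algebra of dimension $2^{n+2}$. An algebra in $\mS_n$ is a graded algebra on which the $\partial_j$ act as odd derivations. The space $\Hom(\one,X)$ consists of the elements of degree $0$ killed by all the $\partial_j$.

\subsection{Quadratic spaces}
Benson and Sawin found Frobenius algebras in $\VVec$ whose Frobenius subalgebras are not closed under intersection; see \cite[\S 4.1]{GP}. These algebras are not connected. The algebra $R$ below is of the same type as Benson's, and we make it connected by tensoring it with an exterior algebra.

\begin{theorem}\label{thm:quadratic}
Let $V$ be a finite-dimensional complex vector space with a nondegenerate symmetric bilinear form. There is a connected Frobenius algebra in $\mS_2$ whose Frobenius subalgebra poset is isomorphic to the poset of nondegenerate subspaces of $V$ (including $0$).
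\end{theorem}

\begin{proof}
Let $R=\CC1\oplus V\oplus\CC\omega$, graded in degrees $0,1,2$, with $vw=(v,w)\omega$ and $v\omega=\omega v=\omega^2=0$ for $v,w\in V$. Let $\Lambda$ be the exterior algebra on $\xi_1,\xi_2$ of degree $-1$, with the odd derivations $\partial_j=\partial/\partial\xi_j$. Let $X=\Lambda\otimes R$, with the $\partial_j$ acting on $\Lambda$, and with product
\[
(a\otimes r)(a'\otimes r')=(-1)^{|r||a'|}aa'\otimes rr'.
\]
This is an algebra in $\mS_2$. Let $\epsilon$ be the coefficient of $\xi_1\xi_2\omega$. This element has degree $0$, and $\epsilon\partial_j=0$, so $\epsilon$ is a morphism. Up to signs, the form $\epsilon(xy)$ is the tensor product of nondegenerate forms on $\Lambda$ and $R$, so $X$ is Frobenius. The joint kernel of $\partial_1$ and $\partial_2$ is $R$, whose part of degree $0$ is $\CC1$. So $X$ is connected.

Let $U\subseteq V$ be nondegenerate, with orthogonal projection $\pi$. Extend $\pi$ to $R$ by fixing $1$ and $\omega$. Since $(\pi v,w)=(\pi v,\pi w)=(v,\pi w)$, the morphism $\id_\Lambda\otimes\pi$ is a conditional expectation preserving $\epsilon$. Its image is
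\[
X_U=\Lambda\otimes(\CC1\oplus U\oplus\CC\omega).
\]

Conversely, let $b\in\mF(X)$. The part of $X$ of degree $2$ modulo $4$ is spanned by $\xi_1\xi_2$ and $\omega$, so $b(\xi_1\xi_2)=\alpha\xi_1\xi_2+\beta\omega$. Applying $\partial_2\partial_1$ gives $\alpha=1$. Applying $\partial_1$ and $\partial_2$ separately then shows that $b$ fixes $\xi_2$ and $\xi_1$. By \eqref{eq:exchange}, $b$ is left $\Lambda$-linear. It preserves the joint kernel $R$, so $b=\id_\Lambda\otimes\pi$ for a graded idempotent $\pi$ on $R$. We have $\pi(1)=1$, and $\pi(\omega)=\omega$ because $\epsilon b=\epsilon$. Now \eqref{eq:exchange} gives $(\pi v,w)=(v,\pi w)$ on $V$. So $\pi|_V$ is the orthogonal projection onto a nondegenerate subspace. Hence $U\mapsto X_U$ is an isomorphism of posets.
\end{proof}

Recall from \cite[Definition 9.4]{GP} that a sublattice of $\mF(X)$ is \emph{coherent} if it has a bottom element, its meets are intersections, and the sum and the intersection of any two of its members are ambiently selfdual. The last condition holds in particular when these sums and intersections are Frobenius subalgebras.

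\begin{corollary}\label{cor:counter}
There is a finite symmetric tensor category over $\CC$ containing a connected Frobenius algebra whose Frobenius subalgebra poset is an infinite coherent lattice, and another one whose Frobenius subalgebra poset is not a lattice.
\end{corollary}

\begin{proof}
If $\dim V=2$, the nondegenerate subspaces are $0$, $V$, and all lines but two. This infinite set is closed under sums and intersections, and $U\mapsto X_U$ preserves both operations. This gives the first algebra.

Now let $V$ have an orthonormal basis $v_1,\dots,v_4$, and put $w=v_2+\sqrt{-1}\,v_3$. The lines $\CC v_1$ and $\CC(v_1+w)$ are nondegenerate. They span a degenerate plane, which is the intersection of the nondegenerate hyperplanes $v_4^\perp$ and $(v_4+w)^\perp$. A join of the two lines would have to equal this plane, so there is none.
\end{proof}

\subsection{Simple algebras}
The algebras of Theorem~\ref{thm:quadratic} have nilpotent ideals. Excluding such ideals does not restore finiteness.

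\begin{theorem}\label{thm:simple}
There is a connected Frobenius algebra in $\mS_3$ whose underlying algebra is $M_6(\CC)$ and which has infinitely many Frobenius subalgebras.
\end{theorem}

\begin{proof}
Let $Y$ be the quotient of the exterior algebra on $x_1,x_2,x_3$, of degree $1$, by the ideal $(x_1x_2)$. It has the basis
\[
1,\quad x_1,\ x_2,\ x_3,\quad x_3x_1,\ x_3x_2.
\]
We identify $x_j$ with the operator of left multiplication. Let $X=\End_\CC(Y)$ with its natural grading, let $\partial_j$ be the supercommutator with $x_j$, and let $\epsilon$ be the supertrace. Then $X$ is a Frobenius algebra in $\mS_3$. An operator of degree $0$ commuting with the $x_j$ is determined by its value at $1$, which lies in $\CC1$. So $X$ is connected.

The odd derivation $\theta=\partial/\partial x_3$ is well defined on $Y$. For $t\in\CC$, put $y_t=x_3+tx_1$. In $X$, we have
\[
y_t^2=\theta^2=0,\qquad \theta y_t+y_t\theta=1,\qquad\partial_jy_t=0,\qquad\partial_j\theta=\delta_{j,3}.
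\]
So the span $B_t$ of $1,y_t,\theta,y_t\theta$ is a subalgebra of $X$ in $\mS_3$. The operator $y_t\theta$ kills $1,x_1,x_2$, sends $x_3$ to $x_3+tx_1$, and fixes $x_3x_1$ and $x_3x_2$. Hence $\epsilon(y_t\theta)=1$, while $\epsilon(1)=0$. The form $\epsilon(xy)$ on $B_t$ is thus the orthogonal sum of the nondegenerate forms with matrices
\[
\begin{pmatrix}0&1\\1&1\end{pmatrix}\text{ on }(1,y_t\theta),\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on }(y_t,\theta).
\]
Since the form on $X$ is supersymmetric and $B_t$ is graded, the left and right orthogonals of $B_t$ coincide. By Remark~\ref{rk:concrete}, $B_t$ is a Frobenius subalgebra. Its part of degree $1$ is $\CC y_t$, so the $B_t$ are pairwise distinct.
\end{proof}

\subsection{Deligne's category}
The finite poset of Theorem~\ref{thm:main} need not be a lattice, even if $X$ is both irreducible and separable.

\begin{example}\label{ex:deligne}
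Deligne's category $\Rep(S_0)$ is a full symmetric monoidal subcategory of a symmetric tensor category $\mC$ over $\CC$ \cite{Del07,CO14}. Its generator $A$ is a commutative Frobenius algebra with $m_A\delta_A=\id$ and $\epsilon_Ae_A=0$. The spaces $\Hom(\one,A)$ and $\Hom(\one,A\otimes A)$ have dimensions $1$ and $2$, and $\End(A)=\CC[J]/(J^2)$ with $J=e_A\epsilon_A$. The idempotent $\kappa_A$ of the algebra $A\otimes A$ splits it as a product $A\times X$ of Frobenius algebras. Then $X$ is connected, commutative and separable. Its modules are direct summands of free ones, so they form a tensor category. The unit of this category is simple \cite[Theorem 4.3.8]{EGNO15}, so $X$ is irreducible.

The two tensor factors give algebra morphisms $i_1,i_2:A\to X$, with
\[
\ev(i_k\otimes i_k)=-\ev_A,\qquad\ev(i_1\otimes i_2)=\ev(i_2\otimes i_1)=\epsilon_A\otimes\epsilon_A-\ev_A.
\]
Equip $A$ with the counit $-\epsilon_A$. Then $i_k^*i_k=\id$ and $i_1^*i_2=i_2^*i_1=\id-J$. Also $i_k^{**}=i_k$, because the pairings are symmetric. So $b_k=i_ki_k^*$ belongs to $\mF(X)$. Both $b_1$ and $b_2$ are minimal, since $A$ is indecomposable. They are distinct, since $i_1^*b_2i_1=\id-2J\ne\id$. Hence they have no meet.
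\end{example}

\subsection{Positive characteristic}
Let $k$ be an algebraically closed field of characteristic $p>0$. Theorems~\ref{thm:iso} and~\ref{thm:main} fail over $k$.

\begin{example}\label{ex:charp}
Let $H=k[x_1,x_2,y]/(x_1^p,\,x_2^p,\,y^p-1)$, with
\[
\Delta(y)=y\otimes y,\qquad\Delta(x_1)=x_1\otimes1+y\otimes x_1,\qquad\Delta(x_2)=x_2\otimes1+y^{-1}\otimes x_2.
\]
As in \S\ref{sec:hopf}, this Hopf algebra is an irreducible Frobenius algebra in $\Corep(H)$. Its counit $\epsilon$ is the coefficient of $x_1^{p-1}x_2^{p-1}$. For $t\in k$, put $z_t=x_1+ty$. Then $\Delta(z_t)=x_1\otimes1+y\otimes z_t$ and $z_t^p=t^p$. So the elements $z_t^jx_2^l$, with $0\le j,l<p$, form a basis of a left coideal subalgebra $B_t$. In this basis, the form $\epsilon(hh')$ pairs $(j,l)$ with $(p-1-j,p-1-l)$ and is nondegenerate. Since $H$ is commutative, $B_t$ is a Frobenius subalgebra by Remark~\ref{rk:concrete}.

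An algebra isomorphism $B_t\to B_s$ in $\Corep(H)$ sends $z_t$ to an element $w$ with $\Delta(w)=x_1\otimes1+y\otimes w$. Applying $\id\otimes\varepsilon$ gives $w\in x_1+ky$, and then $w=z_s$ because $y\notin B_s$. So $t^p=s^p$. Hence the $B_t$ are pairwise nonisomorphic.
\end{example}

Theorem~\ref{thm:grouplike} also fails over $k$.

\begin{example}\label{ex:glp}
Let $A$ be the restricted enveloping algebra of the span of the matrix units $h=E_{11}$ and $x=E_{12}$ in $\mathfrak{gl}_2(k)$. For $t\in k$, the primitive element $h_t=h+tx$ satisfies $h_t^p=h_t$. So $P_t=1-h_t^{p-1}$ is the normalized integral of the Hopf subalgebra $k[h_t]$, and hence a two-sided group-like projection. It acts on $k^2$ as $1-E_{11}-tE_{12}$, so the $P_t$ are pairwise distinct.
\end{example}

Our counterexamples to the lattice property all live in nonsemisimple categories. We have not been able to settle the following.

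\begin{question}
Is the finite poset of Corollary~\ref{cor:semisimple} always a lattice?
\end{question}

\end{document}
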